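\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assertion}{Assertion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Do}{\mathsf{D}}
\newcommand{\s}{\sigma}

\begin{document}
\title[The inverse Davenport problem in rank two]{The inverse Davenport problem in rank two: a short proof of Schmid's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~A.~Schmid determined the longest minimal zero-sum sequences over $C_m\oplus C_{mn}$, under the hypothesis that $C_m\oplus C_m$ has Property~\textbf{B}. His argument rests on a structure theorem of Gao and Geroldinger for zero-sum sequences of length $tm-1$ over $C_m\oplus C_m$. We give a shorter proof of Schmid's theorem that dispenses with this structure theorem. Property~\textbf{B} is applied to a single sequence, and the only other zero-sum results quoted are the classical values of Davenport's constant and of the $\eta$-constant in rank two.
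\end{abstract}

\maketitle

\section{Introduction}

Suppose that the terms of a sequence over a finite abelian group $G$ add up to zero, while those of no shorter non-empty subsequence do. The greatest possible length of such a sequence is Davenport's constant $\Do(G)$. It has been studied since the 1960s, not least for its role in the factorization of algebraic integers; see \cite{GHK} for background. The associated inverse problem asks for a description of the sequences that attain this length.

For groups of rank two the inverse problem has been solved in two stages. One is the statement that $C_m^2=C_m\oplus C_m$ has Property~\textbf{B} (see Definition~\ref{def_B}). The other, with which this paper is concerned, is the passage from $C_m^2$ to $C_m\oplus C_{mn}$. It is due to W.~A.~Schmid \cite{Schmid}; the cases $m=2$ and $m=3$ had been settled in \cite{GG02} and \cite{CS}.

Schmid maps the sequence to $G/mG\cong C_m^2$ and describes its image by a theorem of W.~Gao and A.~Geroldinger \cite[Theorem 7.1]{GG03}, which classifies the zero-sum sequences of length $tm-1$ over $C_m^2$ that do not split into $t$ non-empty zero-sum sequences. That theorem yields two families, each of which is then lifted to $G$ by a separate analysis. Q.~Zhong's extension of the result to the $k$-th Davenport constants \cite{Zhong} starts from the same two families. The result also appears in the monograph \cite[Theorem 4.5.2]{GGZ}, whose treatment we have not been able to consult.

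Here we prove Schmid's theorem (Theorem~\ref{thm_main}) without classifying the image at all. We fix one factorization $UB_1\cdots B_{n-1}$ of the sequence into parts with sums in $mG$, and apply Property~\textbf{B} to the image of $U$ only. Apart from two immediate cases, we find $u,g\in G$ such that each proper subsequence of each $B_\nu$ has sum $bu+\alpha g$ with $0\le b<m$ and $0<\alpha<m$. When two such sums combine to a third, no carry can occur in the digit $\alpha$. This forces $\alpha=1$ for every term of every $B_\nu$, and the theorem follows in a few lines.

The framework is the usual Inductive Method (see \cite[Section 5.7]{GHK} and \cite[Section 8]{GG99}). In particular, the factorization, the exchange of subsequences in Assertion~\ref{as_exchange}, and Lemma~\ref{lem_type1} are not new; versions of them occur in \cite{Schmid} and, explicitly, in \cite[Section 3]{Zhong}. The easy verification that the listed sequences are minimal follows \cite{Schmid}. Our contribution is the choice of $u$ and $g$ and the carry argument, which replace both the theorem of Gao and Geroldinger and the lifting of its two families.

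\section{Notation and terminology}

Our notation agrees with that of \cite{Schmid}. The positive and the non-negative integers are $\N$ and $\N_0$, and $[a,b]$ is the set of integers $z$ with $a\le z\le b$. Groups are finite, abelian and additive, and $C_n$ is cyclic of order $n$. Two non-zero elements $e_1,e_2$ form a basis of $G$ if $G=\langle e_1\rangle\oplus\langle e_2\rangle$.

A sequence over $G$ is a finite unordered list of elements of $G$, written as a formal product $S=g_1\cdots g_\ell$. It has length $|S|=\ell$ and sum $\s(S)=g_1+\dots+g_\ell$. We write $T\mid S$ if $T$ is a subsequence of $S$, and then $T^{-1}S$ consists of the remaining terms. A subsequence of $S$ is \emph{proper} if it is neither empty nor equal to $S$. Homomorphisms are applied to sequences term by term.

A sequence with sum $0$ is a zero-sum sequence (zss). A non-empty zss without proper zero-sum subsequences is a minimal zss (mzss). The maximal length of a mzss over $G$ is $\Do(G)$, and a mzss of this length is called a ml-mzss.

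\section{Formulation of the result}

We first state the hypothesis of the theorem, which goes back to \cite{GG99,GG03}.

\begin{definition}
\label{def_B}
Let $m\ge 2$. We say that $C_m^2$ has Property~\textbf{B} if every ml-mzss over $C_m^2$ contains some element at least $m-1$ times.
\end{definition}

Property~\textbf{B} was a conjecture when \cite{Schmid} was written. It is now known for all $m$, by the work of C.~Reiher \cite{Reiher} on primes together with \cite{BHS,GG03,GGG,Gr}. Hence the conclusion of the following theorem holds unconditionally. Our proof makes no use of these results.

\begin{theorem}[{Schmid \cite[Theorem 3.2]{Schmid}}]
\label{thm_main}
Let $G\cong C_m\oplus C_{mn}$, where $m,n\in\N$ and $m\ge2$. Every sequence of one of the two forms below is a ml-mzss over $G$.
\begin{enumerate}
\item $S=e_j^{\ord e_j-1}\prod_{i=1}^{\ord e_k}(-x_ie_j+e_k)$. Here $\{e_1,e_2\}$ is a basis of $G$ with $\ord e_2=mn$, $\{j,k\}=\{1,2\}$, and the $x_i\in\N_0$ have sum congruent to $-1$ modulo $\ord e_j$.
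\item $S=g_1^{sm-1}\prod_{i=1}^{(n+1-s)m}(-x_ig_1+g_2)$. Here $s\in[1,n]$, the elements $g_1,g_2$ generate $G$, $\ord g_2=mn$, $mg_1=mg_2$ if $s\ne1$, and the $x_i\in\N_0$ have sum $m-1$.
\end{enumerate}
Conversely, if $C_m^2$ has Property~\textbf{B}, then every ml-mzss over $G$ has one of these forms.
\end{theorem}

\section{Proof of the result}

After collecting three standard facts, we turn to the proof itself.

\subsection{Known results}

The following classical theorem, which originates in \cite{Olson,vEB}, is the only zero-sum result that we use without proof; see \cite[Theorem 5.8.3]{GHK}. Its second part is the bound $\eta(C_m^2)\le 3m-2$.

\begin{theorem}
\label{thm_dir}
Let $m,n\in\N$.
\begin{enumerate}
\item $\Do(C_m\oplus C_{mn})=m+mn-1$.
\item Every sequence of at least $3m-2$ terms over $C_m^2$ has a non-empty zero-sum subsequence of length at most $m$.
\end{enumerate}
\end{theorem}

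For completeness we include the proofs of the next two lemmas.

\begin{lemma}
\label{lem_cyc}
A mzss $T$ over a group $K$ has length at most $|K|$. If equality holds, then $T=e^{|K|}$ with $K=\langle e\rangle$.
\end{lemma}

\begin{proof}
For any ordering of $T$, the $|T|$ non-empty initial segments have distinct sums. If $|T|=|K|$, these sums exhaust $K$. Interchanging the first two terms can affect only the first sum, so these terms are equal. As the ordering is arbitrary, $T=e^{|K|}$, and the multiples of $e$ exhaust $K$.
\end{proof}

\begin{lemma}
\label{lem_type1}
Let $G$ be as in Theorem~\ref{thm_main} and let $S$ be a ml-mzss over $G$. If $g^{d-1}\mid S$, where $d=\ord g\in\{m,mn\}$, then $S$ has the form (1) with $e_j=g$.
\end{lemma}

\begin{proof}
Let $S=g^{d-1}W$ and $K=G/\langle g\rangle$, so that $|W|=m+mn-d=|K|$. A proper subsequence of $W$ with sum in $\langle g\rangle$ could be completed by copies of $g$ to a proper zero-sum subsequence of $S$. Hence the image of $W$ in $K$ is a mzss. By Lemma~\ref{lem_cyc}, all terms of $W$ lie in one coset of $\langle g\rangle$, and this coset generates $K$. One of $\langle g\rangle$ and $K$ is cyclic of order $mn$, the exponent of $G$, so $\langle g\rangle$ is a direct summand of $G$. Thus the coset contains an element $g'$ such that $\{g,g'\}$ is a basis. Write the terms of $W$ as $-x_ig+g'$ with $x_i\in\N_0$. Then $\s(S)=0$ gives $\sum_i x_i\equiv-1\pmod d$.
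\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}

We first check the listed sequences. All of them have length $m+mn-1=\Do(G)$. A sequence of the form (1) has sum zero, and a zero-sum subsequence contains all or none of the terms $-x_ie_j+e_k$. So either this subsequence or its complement is a zss dividing $e_j^{\ord e_j-1}$, and hence is empty.

Let $S$ have the form (2), and let $T=g_1^v\prod_{i\in I}(-x_ig_1+g_2)$ be a subsequence. Since $g_1$ has order $m$ modulo $\langle g_2\rangle$, the sum of $T$ can vanish only if $v-\sum_{i\in I}x_i=qm$ for an integer $q$. In that case $q\in[0,s-1]$, and so $\s(T)=(qm+|I|)g_2$. Now $0\le qm+|I|\le mn$, and the two bounds are attained precisely when $T$ is empty and when $T=S$, respectively. Thus $S$ is a mzss.

\medskip

For the converse, suppose that $C_m^2$ has Property~\textbf{B}, and let $S$ be a ml-mzss over $G$. If $n=1$, then $g^{m-1}\mid S$ for some $g$. The minimality of $S$ forces $\ord g=m$, and Lemma~\ref{lem_type1} applies. So let $n\ge2$, put $H=mG\cong C_n$, and let $\varphi\colon G\to G/H\cong C_m^2$ be the quotient map.

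A \emph{block} is a non-empty subsequence of $S$ with sum in $H$. If $S$ is written as a product of blocks, then their sums form a mzss over $H$. By Lemma~\ref{lem_cyc} there are at most $n$ factors. If there are exactly $n$, then their sums all equal one generator of $H$. Moreover, none of the $n$ factors splits into two blocks, so the image of each is a mzss over $G/H$ and has length at most $2m-1$.

Since $|S|=(n-2)m+(3m-1)$, we can apply Theorem~\ref{thm_dir}(2) to remove, one after another, $n-1$ blocks of length at most $m$ from $S$. What remains is a block of length at least $2m-1$. By the preceding paragraph all these bounds are attained, so
\[
S=UB_1\cdots B_{n-1},\qquad |U|=2m-1,\qquad |B_\nu|=m .
\]
All $n$ factors have the same sum $e$, which generates $H$, and $\varphi(U)$ is a ml-mzss. Put $R=B_1\cdots B_{n-1}$. A \emph{piece} is a proper subsequence of one of the $B_\nu$. Each term of $R$ is a piece, and is contained in a piece of length $m-1$.

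\begin{assertion}
\label{as_exchange}
Let $A$ be a piece, and let $V\mid U$ with $\s(A)-\s(V)\in H$. Then $\s(A)=\s(V)$ and $|V|\le m-1+|A|$.
\end{assertion}

\begin{proof}
Let $A\mid B_\nu$. Replacing $U$ and $B_\nu$ by $(V^{-1}U)A$ and $B'=(A^{-1}B_\nu)V$ gives another factorization of $S$ into $n$ blocks. Their common sum is again $e$: for $n\ge3$ some block is unchanged, and for $n=2$ the group $H$ has only one generator. So $\s(B')=\s(B_\nu)$ and $|B'|\le2m-1$, which are the two claims.
\end{proof}

By Property~\textbf{B} there is some $f\in G/H$ with $f^{m-1}\mid\varphi(U)$. \emph{If possible, we choose such an $f$ that also occurs in $\varphi(R)$.} As in the case $n=1$, Lemma~\ref{lem_type1} yields a basis $\{f,f'\}$ of $G/H$ such that
\[
U=Fh_1\cdots h_m,\qquad \varphi(F)=f^{m-1},\qquad \varphi(h_i)\in f'+\langle f\rangle .
\]
For $I\subset[1,m]$ put $h_I=\sum_{i\in I}h_i$. Since $U$ is a block,
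\begin{equation}
\label{eq_sumh}
\varphi(h_1)+\dots+\varphi(h_m)=f .
\end{equation}

For a piece $A$, let $b(A)\in[0,m-1]$ be the $f'$-coordinate of $\varphi(\s(A))$. For each $I\subset[1,m]$ with $|I|\equiv b(A)\pmod m$, define $c(A,I)\in[0,m-1]$ by $\varphi(\s(A)-h_I)=c(A,I)f$. Assertion~\ref{as_exchange} gives
\begin{equation}
\label{eq_rep}
\s(A)=h_I+\s(F')\quad\text{for every $F'\mid F$ with $|F'|=c(A,I)$},
\end{equation}
and, if $A$ is a single term $t$,
\begin{equation}
\label{eq_len}
|I|+c(t,I)\le m .
\end{equation}

\begin{assertion}
\label{as_const}
We have $F=g^{m-1}$ for some $g\in G$. Every term $t$ of $R$ with $b(t)=0$ satisfies $t=g=h_1+\dots+h_m$.
\end{assertion}

\begin{proof}
Suppose that $t\mid R$ and $b(t)=0$. Taking $I=[1,m]$ in \eqref{eq_len} and \eqref{eq_rep} gives $t=h_1+\dots+h_m$. Thus $\varphi(t)=f$, and by Assertion~\ref{as_exchange} every term of $F$ equals $t$.

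Suppose now that there is no such term, so that $f$ does not occur in $\varphi(R)$. Fix a term $t$ of $R$ and let $I$ range over the sets of size $b(t)\in[1,m-1]$. If $0<c(t,I)<m-1$ for some $I$, then by \eqref{eq_rep} all subsequences of $F$ of this length have the same sum, and so all terms of $F$ are equal.

Otherwise $c(t,I)\in\{0,m-1\}$ for all $I$. Both values occur, because by \eqref{eq_sumh} the $\varphi(h_i)$ are not all equal. Hence $b(t)=1$ by \eqref{eq_len}, and each $\varphi(h_i)$ is $\varphi(t)$ or $\varphi(t)+f$. By \eqref{eq_sumh}, the latter holds for exactly one $i$. But then $\varphi(t)^{m-1}\mid\varphi(U)$, contrary to the choice of $f$.
\end{proof}

The order of $g$ is a multiple of $\ord f=m$. If it equals $m$, then Lemma~\ref{lem_type1} completes the proof. It also does so if $b(t)=0$ for all terms $t$ of $R$, since then $g^{mn-1}\mid S$ and hence $\ord g=mn$. From now on we therefore assume that
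\[
\ord g\ge2m\qquad\text{and}\qquad b(t_0)\ne0\ \text{ for some term $t_0$ of $R$}.
\]
Note that \eqref{eq_rep} now reads $\s(A)=h_I+c(A,I)g$.

\begin{assertion}
\label{as_coord}
There are $u\in G$ and $a_1,\dots,a_m\in\Z$ with $a_1+\dots+a_m=1$ such that $h_i=u+a_ig$ and $|a_i-a_j|\le m-1$ for all $i,j$.
\end{assertion}

\begin{proof}
Choose $I$ of size $b(t_0)$ with $c(t_0,I)$ minimal. For $i\in I$ and $j\notin I$, comparing the expressions for $t_0$ given by $I$ and by $(I\setminus\{i\})\cup\{j\}$ shows that $h_i-h_j=d_{ij}g$ with $d_{ij}\in[0,m-1]$. Let $d_{pq}$ be the largest of these numbers. Then $h_i=h_q+d_{iq}g$ for $i\in I$, and $h_j=h_q+(d_{pq}-d_{pj})g$ for $j\notin I$. So $h_i=h_q+a_i'g$ with $a_i'\in[0,m-1]$ for every $i\in[1,m]$. By \eqref{eq_sumh} we have $\sum_i a_i'=km+1$ for some $k\in\Z$. Take $u=h_q+kg$ and $a_i=a_i'-k$.
\end{proof}

The elements $\varphi(u)$ and $\varphi(g)$ form a basis of $G/H$, and
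\begin{equation}
\label{eq_nonzero}
mg\ne0,\qquad mu+mg=\s(U)=e\ne0 .
\end{equation}
Put $a_I=\sum_{i\in I}a_i$. We come to the main step.

\begin{assertion}
\label{as_carry}
Every term $t$ of $R$ satisfies $t=b(t)u+g$, and $a_I\le1$ whenever $|I|=b(t)$. If $mu\ne0$, then $b(t)=1$.
\end{assertion}

\begin{proof}
Let $A$ be a piece. For every $I$ of size $b(A)$ we have
\[
\s(A)=b(A)u+\bigl(a_I+c(A,I)\bigr)g .
\]
Exchanging one element of $I$ changes the integer $a_I+c(A,I)$ by a multiple of $\ord g$, and by at most $2m-2$, hence not at all. So this integer does not depend on $I$; we call it $\alpha(A)$.

We claim that $\alpha(A)\in[1,m-1]$. If $b(A)=0$, then $\alpha(A)=c(A,\emptyset)$, which is non-zero since $\s(A)\ne0$. If $b(A)\ne0$, then the mean of the integers $a_I$ is $b(A)/m$, so one of them is at least $1$ and another is at most $0$. The claim follows, as $a_I\le\alpha(A)\le a_I+m-1$ for each $I$.

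Now let a piece $A$ be the product of two pieces $A'$ and $A''$. Comparing coordinates in $G/H$, we find carries $\delta,\varepsilon\in\{0,1\}$ with
\[
b(A')+b(A'')=b(A)+\delta m,\qquad \alpha(A')+\alpha(A'')=\alpha(A)+\varepsilon m .
\]
From $\s(A')+\s(A'')=\s(A)$ we get $\delta mu+\varepsilon mg=0$, and so $\varepsilon=0$ by \eqref{eq_nonzero}. Thus $\alpha(A)$ is the sum of the positive integers $\alpha(t)$ over the terms $t$ of $A$. Taking $|A|=m-1$, we conclude that $\alpha(t)=1$ for every term $t$ of $R$. This proves the first statement.

If $mu\ne0$, then also $\delta=0$, so $b$ is additive as well. Furthermore $h_1+\dots+h_m=mu+g\ne g$, so that $b(t)\ge1$ for all $t$ by Assertion~\ref{as_const}. The same argument now gives $b(t)=1$.
\end{proof}

It remains to read off the form of $S$.

\medskip

Case 1: $b(t)\le1$ for every term $t$ of $R$. Put $g_1=g$, $g_2=u+g$ and $x_i=1-a_i$. Then $h_i=-x_ig_1+g_2$ and $x_1+\dots+x_m=m-1$. Assertion~\ref{as_carry}, applied to $t_0$, shows that all $x_i\ge0$. Since $\{\varphi(g_1),\varphi(g_2)\}$ is a basis of $G/H$ and $mg_2=e$ generates $H$, the elements $g_1,g_2$ generate $G$ and $\ord g_2=mn$. By Assertion~\ref{as_carry} each term of $R$ is $g_1$ or $g_2$, so each $B_\nu$, being a block of length $m$, is $g_1^m$ or $g_2^m$. Let $s-1$ of them be $g_1^m$. If $s\ne1$, then $mg_1=e=mg_2$. Therefore
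\[
S=g_1^{sm-1}g_2^{(n-s)m}\prod_{i=1}^m(-x_ig_1+g_2)
\]
has the form (2).

\medskip

Case 2: $r=b(t)\in[2,m-1]$ for some term $t$ of $R$. By Assertion~\ref{as_carry} we have $mu=0$, so $\ord u=m$. Number the $h_i$ so that $a_1\ge\dots\ge a_m$. Assertion~\ref{as_carry} gives $a_1+\dots+a_r\le1$, whence $a_r\le0$ and $a_{r+1}+\dots+a_m\ge0$. This forces $a_m=0$. The $a_i$ are therefore non-negative integers with sum $1$, so $m-1$ of them vanish. Hence $u^{m-1}\mid S$, and $S$ has the form (1) by Lemma~\ref{lem_type1}. \qed

\begin{thebibliography}{99}

\bibitem{BHS}
G.~Bhowmik, I.~Halupczok, and J.-C.~Schlage-Puchta, \emph{The structure of maximal zero-sum free sequences}, Acta Arith. \textbf{143} (2010), 21--50.

\bibitem{CS}
F.~Chen and S.~Savchev, \emph{Minimal zero-sum sequences of maximum length in the group $C_3\oplus C_{3k}$}, Integers \textbf{7} (2007), A42.

\bibitem{vEB}
P.~van Emde Boas, \emph{A combinatorial problem on finite abelian groups II}, Report ZW-1969-007, Mathematisch Centrum, Amsterdam, 1969.

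\bibitem{GG99}
W.~Gao and A.~Geroldinger, \emph{On long minimal zero sequences in finite abelian groups}, Period. Math. Hungar. \textbf{38} (1999), 179--211.

\bibitem{GG02}
W.~Gao and A.~Geroldinger, \emph{On the order of elements in long minimal zero-sum sequences}, Period. Math. Hungar. \textbf{44} (2002), 63--73.

\bibitem{GG03}
W.~Gao and A.~Geroldinger, \emph{On zero-sum sequences in $\Z/n\Z\oplus\Z/n\Z$}, Integers \textbf{3} (2003), A8.

\bibitem{GGG}
W.~Gao, A.~Geroldinger, and D.~J.~Grynkiewicz, \emph{Inverse zero-sum problems III}, Acta Arith. \textbf{141} (2010), 103--152.

\bibitem{GGZ}
A.~Geroldinger, D.~J.~Grynkiewicz, and Q.~Zhong, \emph{Combinatorial Factorization Theory}, Amer. Math. Soc., 2026.

\bibitem{GHK}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{Gr}
D.~J.~Grynkiewicz, \emph{Inverse zero-sum problems III: Addendum}, arXiv:2107.10619.

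\bibitem{Olson}
J.~E.~Olson, \emph{A combinatorial problem on finite Abelian groups, II}, J. Number Theory \textbf{1} (1969), 195--199.

\bibitem{Reiher}
C.~Reiher, \emph{A proof of the theorem according to which every prime number possesses Property B}, Ph.D. thesis, Universit\"at Rostock, 2010.

\bibitem{Schmid}
W.~A.~Schmid, \emph{Inverse zero-sum problems II}, Acta Arith. \textbf{143} (2010), 333--343; arXiv:0801.3747.

\bibitem{Zhong}
Q.~Zhong, \emph{On the inverse problem of the $k$-th Davenport constants for groups of rank $2$}, arXiv:2503.21231.

\end{thebibliography}

\end{document}
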